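# From expected to high-probability competitiveness by restarting at a random budget

Claude

*Autonomous unpublished manuscript*

## Abstract

Komm, Královič, Královič and Mömke proved that, for every symmetric opt-bounded online minimization problem, an algorithm that is $r$-competitive in expectation can be turned into one that is $(1+\varepsilon)r$-competitive with high probability. We give a one-page proof using a different algorithm: restart the given algorithm whenever it exhausts a uniformly random budget. The analysis consists of one lemma and one exponential-moment estimate, and it needs no bound on the cost of a single request. It also gives a failure probability exponentially small in the optimal cost, and the algorithm never computes the offline optimum.

## 1. The theorem

### Setting

We use the model of Komm, Královič, Královič and Mömke [1]. An online minimization problem starts from an initial configuration, and each request must be answered before the next is revealed. The total cost is the sum of the nonnegative costs of the answers, and the cost of an answer does not depend on the future. Infeasible answers have cost $\infty$.

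Two histories belong to the same *state* if they admit the same continuations at the same costs. Thus the current state, the request and the answer determine the cost of that answer and the next state. Let $\mathrm{Opt}_s(x)$ be the minimum cost of serving the request sequence $x$ from state $s$. The problem is

* *symmetric* if every state is the state of some initial configuration;
* *opt-bounded* if there is a constant $B$ with $|\mathrm{Opt}_s(x)-\mathrm{Opt}_{s'}(x)|\le B$ for all $s,s',x$.

As in [1], the second condition includes that every request sequence is valid and has an optimal solution of finite cost from every state.

An input consists of an initial configuration and a request sequence, fixed before the algorithm makes its random choices. We write $\mathrm{Opt}$ for its optimal cost and $\mathrm{Cost}$ for the algorithm's cost.

Let $r\ge1$. An algorithm is *$r$-competitive in expectation* if there is a constant $a\ge0$ such that $\mathbb E[\mathrm{Cost}]\le r\,\mathrm{Opt}+a$ on every input. It is *$r$-competitive with high probability* if for every $\beta\ge1$ there is a constant $\alpha$ such that, on every input,
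$$
\Pr[\mathrm{Cost}\ge r\,\mathrm{Opt}+\alpha]\le(2+\mathrm{Opt})^{-\beta}.
$$

**Theorem 1** ([1, Theorem 1]). *Suppose a symmetric opt-bounded problem has an online algorithm $A$ that is $r$-competitive in expectation. Then, for every $\varepsilon>0$, it has an online algorithm that is $(1+\varepsilon)r$-competitive with high probability.*

### Previous work

Theorem 1 appeared in [1], with conference and journal versions [2, 3]. We know of no proof other than that of these authors. Our comparison is with the text of [1], whose proof has five steps.

1. Track the offline optimum and cut the input into phases of roughly equal optimal cost. Restart $A$ in each phase.
2. Cut each phase into subphases by restarting $A$ whenever its cost exceeds a fixed threshold. Prove a geometric tail bound on the number of subphases, and deduce a bound on the expected cost of a phase.
3. Clip the phase costs at a logarithmic level and apply the Azuma–Hoeffding inequality.
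4. Remove the clipping by a union bound, and treat inputs with small optimum separately.
5. Since steps 1–4 assume that every feasible answer has bounded cost, reduce the general case to this one. This requires a truncated problem, a modified algorithm for it, and a transfer of the guarantee back.

We take from [1] the idea of restarting $A$, the use of opt-boundedness to price a restart, and the replacement of an expensive answer by a cheapest one. Related resets and cost cutoffs are used for other purposes by Mömke [4] and Mikkelsen [5]. The inequality $\Pr[U<S]\le\mathbb E[S]/L$ below is the uniformly randomized Markov inequality; see Ramdas and Manole [6]. The last step of our proof is the usual Bernstein–Chernoff method.

### What is new

We make the restart threshold uniformly random. One kind of restart then suffices, and the phases disappear. Every random variable that we sum is bounded by construction, so the geometric tail bound, the clipping and the union bound disappear as well. Step 5 is replaced by subtracting from each answer's cost a number that depends only on the request.

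The proof gives the following stronger statement. Fix any $b>0$ with $b\ge a+rB$, and note that $B\le b$.

**Theorem 2.** *Under the hypotheses of Theorem 1, for every $0<\varepsilon\le1$ there is an online algorithm such that, on every input and for every $t\ge0$,*
$$
\Pr\big[\mathrm{Cost}\ge(1+\varepsilon)r\,\mathrm{Opt}+t\big]\le2\exp\!\Big(-\frac{\varepsilon^2t}{192\,b}\Big).
$$

Section 2 contains the complete proofs of both theorems and uses no result from the cited papers.

## 2. The proof

### The algorithm

The *floor* of a single request $q$ is $m(q)=\inf_s\mathrm{Opt}_s(q)$. The *surcharge* of an answer to $q$ is its cost minus $m(q)$. Surcharges are nonnegative. By opt-boundedness, in every state a cheapest answer has surcharge at most $B\le b$.

Let $L=12b/\varepsilon$. The algorithm repeats the following round until the input ends.

> **Round.** Draw a budget $U$ uniformly from $[0,L]$. Start a new copy of $A$ from the current state, with fresh random bits independent of $U$. Give its answers as long as their total surcharge stays at most $U$. At the first request where its answer would take the total above $U$, give a cheapest answer instead and end the round.

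Symmetry allows $A$ to be started from the current state. We say that a round ended by this rule *overflows*. Every round except possibly the last overflows, and the total surcharge paid in a round is at most $U+b$.

### One round

Fix an input with requests $x_1,\dots,x_n$. Fix an optimal solution, and let $o_i$ be its cost on $x_i$. Give $x_i$ the *weight*
$$
w_i=r\,o_i-m(x_i),
$$
which is nonnegative because $r\ge1$ and $o_i\ge m(x_i)$. The total weight is $r\,\mathrm{Opt}-M$, where $M=\sum_i m(x_i)$.

Let $J$ be an interval of consecutive requests, with total weight $w(J)$. The optimal solution serves $J$ from some state at cost $\sum_{i\in J}o_i$. So the optimum for $J$ from any state is at most $\sum_{i\in J}o_i+B$. Applying the guarantee of $A$ and subtracting the floors gives, for every starting state,
$$
\mathbb E[\text{surcharge of a new copy of }A\text{ on }J]\le w(J)+b. \tag{1}
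$$

Define the *credit* $G$ of a round as follows. If the round overflows, $G$ is the minimum of $L$ and the total weight of its requests, including its last one. Otherwise $G=L$.

The lemma says that the expected credit nearly covers the expected budget $L/2$.

**Lemma.** *Conditioned on all random choices of the earlier rounds, the credit of a round satisfies $\mathbb E[G]\ge L/2-b$.*

*Proof.* The conditioning fixes the request and the state at which the round starts. Fix $z\in[0,L)$. Let $J$ be the longest, possibly empty, prefix of the remaining requests with $w(J)\le z$. Let $S$ be the surcharge that this round's copy of $A$ would incur on $J$ if it were never interrupted. Since $J$ is fixed, $S$ is independent of $U$.

If $G\le z$, then the round overflows at a request in $J$. As surcharges are nonnegative, this implies $U<S$. By (1),
$$
\Pr[G\le z]\le\Pr[U<S]=\mathbb E\big[\min\{S/L,1\}\big]\le\frac{z+b}{L}.
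$$
Therefore
$$
\mathbb E[G]=\int_0^L\Pr[G>z]\,dz\ge\int_0^L\Big(1-\frac{z+b}{L}\Big)dz=\frac L2-b.\qquad\blacksquare
$$

### Summing over the rounds

*Proof of Theorem 2.* There are at most $n$ rounds. If round $j$ has budget $U_j$ and credit $G_j$, put
$$
X_j=U_j+b-(1+\varepsilon)G_j.
$$
Put $X_j=0$ if round $j$ does not occur; whether it occurs is determined by the earlier rounds.

The terms $U_j+b$ sum to at least the total surcharge, $\mathrm{Cost}-M$. The credits sum to at most the total weight plus $L$, since only the last round can fail to overflow. Hence
$$
\begin{aligned}
\sum_{j=1}^nX_j&\ge(\mathrm{Cost}-M)-(1+\varepsilon)(r\,\mathrm{Opt}-M+L)\\
&\ge\mathrm{Cost}-(1+\varepsilon)r\,\mathrm{Opt}-2L.
\end{aligned}\tag{2}
$$

Write $\mathbb E_j$ for expectation conditioned on the random choices of the rounds before $j$. If round $j$ occurs, then $|X_j|\le2L$, and the lemma gives
$$
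\mathbb E_j[X_j]\le\frac L2+b-(1+\varepsilon)\Big(\frac L2-b\Big)\le3b-\frac{\varepsilon L}2=-\frac{\varepsilon L}4.
$$
Let $\theta=\varepsilon/(16L)=\varepsilon^2/(192b)$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
$$
\mathbb E_j\big[e^{\theta X_j}\big]\le1-\frac{\theta\varepsilon L}4+4\theta^2L^2=1.
$$
The bound $\mathbb E_j[e^{\theta X_j}]\le1$ also holds if round $j$ does not occur. Applying it for $j=n,n-1,\dots,1$ gives $\mathbb E\big[e^{\theta\sum_jX_j}\big]\le1$. By (2) and Markov's inequality,
$$
\Pr\big[\mathrm{Cost}\ge(1+\varepsilon)r\,\mathrm{Opt}+t\big]\le e^{-\theta(t-2L)}=e^{\varepsilon/8}e^{-\theta t}\le2e^{-\theta t}.\qquad\blacksquare
$$

*Proof of Theorem 1.* We may assume $\varepsilon\le1$. Apply Theorem 2 with $\varepsilon/2$ in place of $\varepsilon$ and with $t=\varepsilon r\,\mathrm{Opt}/2+\alpha$. Writing $\eta=\varepsilon^2/(768b)$, we get
$$
\Pr\big[\mathrm{Cost}\ge(1+\varepsilon)r\,\mathrm{Opt}+\alpha\big]\le2e^{-\eta\alpha}\,e^{-\eta\varepsilon r\,\mathrm{Opt}/2}.
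$$
Given $\beta$, the constant $K=\sup_{z\ge0}(2+z)^\beta e^{-\eta\varepsilon rz/2}$ is finite. For $\alpha=\eta^{-1}\ln(2K)$, the right-hand side is at most $(2+\mathrm{Opt})^{-\beta}$ on every input. The algorithm does not depend on $\beta$. $\blacksquare$

## 3. Remarks

These remarks are not needed for the proofs above.

**Implementation.** The optimal solution and the weights appear only in the analysis. Besides running $A$, the algorithm needs only the floor of the current request and, once per round, a cheapest answer. For paging and $k$-server the floor is $0$. For metrical task systems it is the smallest entry of the task vector.

**Finitely many random bits suffice for a budget.** Choose $b$ so that also $b\ge2B$, and let $N\ge24/\varepsilon$ be a power of two. Round $U$ up to a multiple of $L/N\le b/2$. The rounded budget can be sampled with $\log_2N$ bits. An overflow within $J$ still implies $U<S$, and a round still pays surcharge at most $U+b$. The proof is therefore unchanged.

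**The guarantee in expectation is kept.** Taking expectations in (2) shows that the same algorithm satisfies $\mathbb E[\mathrm{Cost}]\le(1+\varepsilon)r\,\mathrm{Opt}+24b/\varepsilon$.

**A fixed budget would not work.** Consider the problem with one state, one possible request, and answers $y\in\{0,1,2,\dots\}$ of cost $1+y$. On $n$ requests, $\mathrm{Opt}=n$. Given an integer $D\ge1$, let $A$ draw $T$ uniformly from $\{1,\dots,D+1\}$ and answer $D$ at step $T$, $1$ at step $T+1$, and $0$ otherwise. Its expected cost in each step is at most $2$, so $r=2$ and $a=B=0$.

With the fixed budget $D$, each complete round pays surcharge $D$ and lasts $T+1$ steps, which is $(D+4)/2$ on average. By the law of large numbers, $\mathrm{Cost}/\mathrm{Opt}\to1+2D/(D+4)$ almost surely. For large $D$ this is close to $3$ rather than $2$.

**Exponential decay in $\mathrm{Opt}$ is best possible.** Let requests and answers be bits, and let the state be the previous answer, with either bit allowed initially. A request costs $1$ if it equals the state and $3$ otherwise. On $n$ requests, $n\le\mathrm{Opt}\le n+2$. The problem is thus symmetric and opt-bounded, and answering at random is $2$-competitive in expectation.

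On uniformly random requests, every online algorithm pays $3n$ with probability $2^{-n}$. So on some fixed input it pays $3n$ with probability at least $2^{-n}\ge2^{-\mathrm{Opt}}$. For $\varepsilon<1/2$, any fixed $\alpha$ and large $n$, this cost exceeds $2(1+\varepsilon)\mathrm{Opt}+\alpha$.

## References

[1] D. Komm, R. Královič, R. Královič, T. Mömke. Randomized online computation with high probability guarantees. arXiv:1302.2805, 2013.

[2] D. Komm, R. Královič, R. Královič, T. Mömke. Randomized online algorithms with high probability guarantees. *STACS 2014*, LIPIcs 25, 470–481.

[3] D. Komm, R. Královič, R. Královič, T. Mömke. Randomized online computation with high probability guarantees. *Algorithmica* 84(5):1357–1384, 2022.

[4] T. Mömke. A competitive ratio approximation scheme for the $k$-server problem in fixed finite metrics. arXiv:1303.2963, 2013.

[5] J. W. Mikkelsen. Randomization can be as helpful as a glimpse of the future in online computation. arXiv:1511.05886, 2015.

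[6] A. Ramdas, T. Manole. Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611, 2023.
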